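\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\calS{\mathcal{S}}
\def\calH{\mathcal{H}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calE{\mathcal{E}}
\def\bb{\mathbf{b}}
\def\inv{^{-1}}
\DeclareMathOperator{\tr}{tr}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{The number of malnormal and pure subgroups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgroup of the free group of rank $r\ge2$ can be drawn at random by
choosing uniformly a Stallings graph with $n$ vertices. Bassino, Martino,
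Nicaud, Ventura and Weil proved that such a subgroup is pure, or
malnormal, with probability $\O(n^{-r/2})$, and asked whether these
probabilities decay exponentially.

We show that they decay faster than any exponential, and we determine the
rate: both are $n^{-(r-d_r)n+o(n)}$. Here $d_r$ is the supremum of the
ratio of edges to vertices among the finite graphs of degree at most $2r$
whose reduced paths have growth rate at most $\sqrt{2r-1}$. It equals
$(1+\sqrt{2r-1})/2$ when $2r-1$ is a square, and $1.35\le d_2<1.3515$.
\end{abstract}

\section{Introduction}

Whether a typical subgroup of the free group $F_r$ is malnormal depends on
how subgroups are sampled. A fixed number of long random words generate a
malnormal subgroup with probability tending to 1 (Jitsukawa \cite{Jit}).
In the graph-based distribution of Bassino, Nicaud and Weil \cite{BNW},
one draws instead a uniform Stallings graph with $n$ vertices, and the
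answer is reversed. Bassino, Martino, Nicaud, Ventura and Weil
\cite[Theorem 4.7 and Corollary 4.8]{BMNVW} showed that purity, and hence
malnormality, then has probability $\O(n^{-r/2})$. They asked whether
these properties are exponentially negligible \cite[Remark 4.10]{BMNVW}.

Their proof examines the cycles of one letter at a time, and the event it
uses has probability of order exactly $n^{-r/2}$. Later work includes the
survey \cite{survey}, the negligibility of almost malnormality in the
modular group \cite{modular}, and precise limit laws for a single random
partial injection \cite{DL}. To our knowledge, the polynomial bound for
free groups has not been improved.

We prove that both probabilities are
$$n^{-(r-d_r)n+o(n)},$$
where $d_r$ is defined by an extremal problem on unlabeled graphs
(Theorem~\ref{main}). The same estimate holds for the weaker property of
being closed under square roots. The constant $d_r$ is explicit when
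$2r-1$ is a square. For the other ranks we have no closed formula, but we
locate it in an interval of length $\O(r^{-1/2})$, and of length $0.0015$
if $r=2$.

The lower bound comes from a random construction
(Section~\ref{sec:lower}). For the upper bound, we extract from a
Stallings graph a subgraph with at most about $d_rn$ edges, and we show
that purity leaves very few choices for the remaining edges
(Section~\ref{sec:upper}). This uses hypergraph containers
\cite{BMS,ST,CS} together with a supersaturation statement, following the
strategy used by Morris and Saxton \cite{MS} to count graphs without an
even cycle of given length. The supersaturation statement is the main
difficulty, and it is proved in Section~\ref{sec:swap}.
Section~\ref{sec:prelim} fixes the notation and estimates $d_r$.

\section{Preliminaries}\label{sec:prelim}

We fix a basis $A$ of $F_r$, with $r\ge2$, and write
$\tilde A=A\cup A\inv$ and $[n]=\{1,\dots,n\}$.

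\subsection{Stallings graphs and swaps}

A \emph{labeled graph} on a set $V$ has its edges in $V\times A\times V$.
An edge $(x,a,y)$ reads $a$ from $x$ to $y$, and $a\inv$ from $y$ to $x$.
The graph is an \emph{$A$-graph} if each letter defines a partial
injection of $V$. A path in an $A$-graph is determined by its label and
either of its endpoints.

The finitely generated subgroups $H$ of $F_r$ correspond bijectively to
the finite, connected, rooted $A$-graphs $\Gamma(H)$ in which all vertices
other than the root have degree at least 2 \cite{Sta,KM}. The \emph{size}
of $H$ is the number of vertices of $\Gamma(H)$. A size $n$ subgroup is
represented by exactly $(n-1)!$ graphs on $[n]$ with root 1. There are
$n!\,e^{\O(\sqrt n)}$ partial injections of $[n]$, and a proportion
$1-o(1)$ of their $r$-tuples are Stallings graphs \cite{BNW}. This gives
the following count.

\begin{fact}\label{total}
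The number of size $n$ subgroups of $F_r$ is $n^{(r-1)n+o(n)}$.
\end{fact}

A subgroup $H$ is \emph{malnormal} if $H\cap g\inv Hg=1$ for all
$g\notin H$. It is \emph{pure} if $g^m\in H$ with $m\ge1$ implies
$g\in H$, and \emph{closed under square roots} if this holds for $m=2$.
Each of these properties implies the next.

We say that a labeled graph has a \emph{swap} if there are vertices
$x\ne y$ and a word, not necessarily reduced, which labels both a path
from $x$ to $y$ and a path from $y$ to $x$.

\begin{fact}\label{charact}
(1) $H$ is malnormal if and only if no non-trivial reduced word labels
closed paths at two distinct vertices of $\Gamma(H)$.

(2) If $H$ is closed under square roots, then $\Gamma(H)$ has no swap.
\end{fact}

\begin{proof}
Statement (1) is due to Kapovich and Myasnikov \cite{KM}, and (2) is part
of the criterion for purity in \cite{BMMW}. Indeed, suppose that $u$ swaps
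$x$ and $y$ and that $w$ leads from the root to $x$. Then
$(wuw\inv)^2\in H$, while $wuw\inv\notin H$ because distinct vertices
represent distinct cosets of $H$.
\end{proof}

\subsection{Growth rate and number of edges}

Unlabeled graphs are finite and have maximum degree at most $2r$. Loops
and multiple edges are allowed. A path is \emph{reduced} if it never
follows an edge by its reverse. Let $B$ be the matrix indexed by the
oriented edges of $G$, with $B(e,f)=1$ if $ef$ is a reduced path and 0
otherwise. Its spectral radius $\rho(G)$ is the growth rate of the number
of reduced paths. For $\lambda>1$, let
$$d(\lambda)=\sup\left\{\frac{|E(G)|}{|V(G)|} : \rho(G)\le\lambda\right\},
\qquad \lambda_r=\sqrt{2r-1},\qquad d_r=d(\lambda_r).$$

The next fact is the classical identity behind the Ihara--Bass formula
\cite{Bass}.

\begin{fact}\label{green}
Let $0<t<1$ with $t\rho(G)<1$, and let $\calG_t(x,y)$ be the sum of
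$t^{|p|}$ over the reduced paths $p$ from $x$ to $y$. Then $\calG_t$ is
positive definite, and so is the quadratic form
\begin{equation}\label{form}
(1-t^2)\sum_{x\in V}f(x)^2+\sum_{xy\in E}
\big(t^2f(x)^2+t^2f(y)^2-2tf(x)f(y)\big).
\end{equation}
\end{fact}

\begin{proof}
Let $N_m$ be the matrix counting reduced paths of length $m$ between
vertices, and let $D$ be the diagonal matrix of degrees. The matrix of
(\ref{form}) is $J_t=I-tN_1+t^2(D-I)$. We have $N_1^2=N_2+D$ and
$N_mN_1=N_{m+1}+N_{m-1}(D-I)$ for $m\ge2$, so $\calG_sJ_s=(1-s^2)I$ for
$0\le s\le t$. The symmetric matrices $J_s$ are thus invertible. Since
$J_0=I$, they are all positive definite.
\end{proof}

\begin{lemma}\label{continuity}
If $1<\mu<\lambda$, then
$\frac\mu\lambda d(\lambda)\le d(\mu)\le d(\lambda)$. In particular, $d$
is continuous.
\end{lemma}

\begin{proof}
Let $\rho(G)\le\lambda$, $0<p<\mu/\lambda$ and $\epsilon>0$. If $m$ is
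large, then $G$ has at most $\epsilon\mu^mp^{-m-1}|V|$ reduced paths of
length $m+1$. Passing to a finite cover preserves this bound and the ratio
$|E|/|V|$, so we may assume that the girth exceeds $m+1$. Keep each edge
independently with probability $p$. Then delete every edge which, in one
of its orientations, begins more than $\mu^m$ surviving reduced paths of
length $m+1$. On average at least $p|E|-\epsilon|V|$ edges remain. In the
resulting graph, $B^m$ has row sums at most $\mu^m$, so $\rho\le\mu$.
\end{proof}

\begin{proposition}\label{values}
We have
$$\frac{\lambda_r}2\left(1+\frac1{\lceil\lambda_r\rceil}\right)\le d_r\le
\frac{\lambda_r+1}2\qquad\text{and}\qquad 1.35\le d_2<1.3515.$$
\end{proposition}

\begin{proof}
A regular graph of degree $\lceil\lambda_r\rceil+1$ has growth rate
$\lceil\lambda_r\rceil$, so Lemma~\ref{continuity} gives the first
inequality. If $\rho(G)\le\lambda_r$, then (\ref{form}) is non-negative at
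$t=1/\lambda_r$. Taking $f=1$ gives the second inequality, which also
follows from \cite{AHL}.

Now let $r=2$. For the upper bound we may assume $|E|>|V|$, and then that
all degrees are at least 2. The number $v_2$ of vertices of degree 2 is at
least $3|V|-2|E|$. Let $f=\sqrt3/2$ on these vertices and $f=1$ elsewhere.
An edge with 0, 1 or 2 ends of degree 2 contributes
$\frac23-\frac2{\sqrt3}$, $-\frac5{12}$ or $\frac{1-\sqrt3}2$ to
(\ref{form}). This sequence is concave, so
$$0\le\tfrac23|V|-\big(\tfrac2{\sqrt3}-\tfrac23\big)|E|
-\big(\tfrac73-\tfrac4{\sqrt3}\big)v_2 .$$
Hence $|E|/|V|\le(12\sqrt3-19)/(10\sqrt3-16)<1.3515$.

For the lower bound, take six triangles, each with vertices of types 1, 2
and 3. Add a perfect matching on the type 2 vertices, and attach the type
1 vertices, three at a time, to two new vertices of type 0. This graph has
20 vertices and 27 edges. Let $f$ take the values $1000,962,949,828$ on
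the types $0,1,2,3$. One checks that
$\sqrt3\sum_{y\sim x}f(y)\le(\deg x+2)f(x)$ for all $x$. So the positive
vector $g(x\to y)=\sqrt3f(y)-f(x)$ satisfies $Bg\le\sqrt3g$, and
$\rho\le\sqrt3$.
\end{proof}

\section{Counting malnormal and pure subgroups}

\begin{theorem}\label{main}
Let $r\ge2$. The probabilities that a uniform random size $n$ subgroup of
$F_r$ is malnormal, that it is pure, and that it is closed under square
roots, are all of the form
$$n^{-(r-d_r)n+o(n)}.$$
\end{theorem}

Proposition~\ref{values} then yields the following.

\begin{corollary}
In the graph-based distribution, malnormality and purity are
super-exponentially negligible in every rank. If $2r-1$ is a square, then
$r-d_r=r-\frac12(1+\sqrt{2r-1})$; for instance, both probabilities are
$n^{-3n+o(n)}$ in $F_5$. In $F_2$ they are $n^{-cn+o(n)}$ with
$0.6485<c\le0.65$.
\end{corollary}

By Fact~\ref{total}, Theorem~\ref{main} reduces to two propositions.

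\begin{proposition}\label{lower}
At least $n^{(d_r-1)n-o(n)}$ subgroups of size $n$ are malnormal.
\end{proposition}

\begin{proposition}\label{upper}
At most $n^{(d_r-1)n+o(n)}$ subgroups of size $n$ are closed under square
roots.
\end{proposition}

\begin{remark}
Proposition~\ref{upper} cannot be proved by bounding the number of edges.
The box $[m]^r$ in the Cayley graph of $\mathbb Z^r$ has $n=m^r$ vertices
and $rn-o(n)$ edges. Yet it represents a pure subgroup, since a word
labels a closed path there as soon as one of its powers does.
\end{remark}

\subsection{Many malnormal subgroups\dots}\label{sec:lower}

Fix $\epsilon>0$ with $d_r-2\epsilon>1$. By Lemma~\ref{continuity}, there
are a graph $G$ and a number $\mu>1$ such that $\rho(G)<\mu<\lambda_r$ and
$d=|E(G)|/|V(G)|>d_r-\epsilon$. Let $N$ be the largest multiple of $(2r)!$
such that $n_0=N|V(G)|\le n-n^{3/4}$.

Take $N$ copies of each vertex $v$ of $G$. Equip each copy with an
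injection from the oriented edges leaving $v$ to $\tilde A$, using all
injections equally often. Consider an edge $e$ of $G$, oriented once and
for all from $u$ to $v$, and a letter $a\in\tilde A$. There are $N/(2r)$
copies of $u$ in which $e$ receives $a$, and as many copies of $v$ in
which the reverse of $e$ receives $a\inv$. Join these two sets by a
uniform random matching whose edges read $a$, independently for all $e$
and $a$.

The result is an $A$-graph $\Gamma$ with $dn_0$ edges, uniformly
distributed on a set of $n^{dn+o(n)}$ graphs. Any $m$ given edges are all
present with probability at most $(\O(1)/n)^m$, and at most
$(1+o(1))(2r/N)^m$ if $m=\O(\log n)$.

\begin{fact}\label{sparse}
With probability $1-o(1)$, every set of $v\le n^{2/3}$ vertices of
$\Gamma$ spans at most $(1+\epsilon)v$ edges.
\end{fact}

\begin{proof}
The expected number of exceptions of size $v$ is at most
$\binom nv2^{rv}(\O(v/n))^{(1+\epsilon)v}\le(\O(n^{-\epsilon/3}))^v$. Sum
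over $v\ge1$.
\end{proof}

Let $\theta=\mu/\lambda_r<1$ and $L=\lceil2\log n/\log(1/\theta)\rceil$.

\begin{lemma}\label{unique}
With probability $1-o(1)$, one can delete $o(n)$ edges of $\Gamma$ so that
no edge is a loop and no reduced word of length $L$ labels two distinct
paths.
\end{lemma}

\begin{proof}
Let $g=\lfloor c\log n\rfloor\le L$, where $c>0$ is so small that the
expected number of cycles of length at most $g$ is $\O(\sqrt n)$. Delete
an edge from each such cycle. It now suffices to bound by $o(n)$ the
expected number of pairs of distinct reduced paths of length $L$ which
have the same label and whose union $K$ has girth greater than $g$.

We sort these pairs by shape, in the manner of Broder and Shamir
\cite{BS}. Traverse one path and then the other, and let $k$ be the number
of steps that follow a new edge to a vertex already visited. If $K$ has
$m$ edges, then it has at most $m+2-k$ vertices. It is built from at most
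$k+2$ stretches of new edges, each described by its length and endpoints.
So there are $L^{\O(k+1)}$ possible unlabeled graphs $K$, each with
$\O(k+1)$ vertices of degree other than 2. Each path visits any vertex at
most $1+L/g=\O(1)$ times. Hence there are also $L^{\O(k+1)}$ choices for
$K$ together with the two paths.

Fix such a shape. The two paths use different edges at each time, because
$\Gamma$ is an $A$-graph. Thus the edges of $K$ fall into classes of size
at least 2 whose labels determine each other. Choosing the common word
letter by letter, we find at most $2r(2r-1)^{m/2}$ labelings of $K$. There
are at most $\O(1)^{k+1}\mu^m$ locally injective morphisms from $K$ to
$G$, since each stretch maps to a reduced path. Given the labeling and the
morphism, a vertex of degree 2 has at most $N/(2r(2r-1))$ possible images
in $\Gamma$. The expected number of pairs with parameters $k$ and $m$ is
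therefore at most
$$L^{\O(k+1)}(2r-1)^{m/2}\mu^m\left(\frac N{2r(2r-1)}\right)^{m+2-k}
\left(\frac{2r}N\right)^m= L^{\O(k+1)}n^{2-k}\theta^m.$$
We always have $m\ge g$, and $m\ge L$ if $k=0$. So the sum over $k$ and
$m$ is $o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\Gamma$ satisfy Fact~\ref{sparse} and Lemma~\ref{unique}. Delete the
edges given by the lemma, discard the components with at most $n^{2/3}$
vertices, and repeatedly remove the vertices of degree at most 1. The
resulting graph $\Gamma'$ has $v'$ vertices and $e'$ edges, with
$e'-v'\ge(d-1-\epsilon)n-o(n)$. Let $K_1,\dots,K_m$ be its components, so
that $1\le m\le n^{1/3}$.

No $(L+1)$-st power of a letter labels a path in $\Gamma'$. Fix distinct
letters $a,b\in A$. Then each $K_i$ has a vertex with no outgoing $b$-edge
and a vertex with no incoming $b$-edge. Use these to join $K_i$ to
$K_{i+1}$ (indices modulo $m$) by a new path labeled $ba^{L_i}b$. We take
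$L_i=L+i$ for $i<m$, and we choose $L_m>L+m$ so that there are exactly $n$
vertices. This is possible since $n-v'\ge n^{3/4}$. After choosing a root,
we obtain the Stallings graph of a size $n$ subgroup $H$. Each word
$ba^{L_i}b$ labels only one path in it.

If $H$ is not malnormal, then by Fact~\ref{charact} some non-trivial
cyclically reduced word $u$ labels closed paths at two distinct vertices.
If one of them uses a new path, then a power of $u$ has a factor
$(ba^{L_i}b)^{\pm1}$, and the two closed paths coincide. Otherwise both
lie in $\Gamma'$, and $u^L$ contradicts Lemma~\ref{unique}. So $H$ is
malnormal.

Finally, $H$ determines $\Gamma'$ up to isomorphism, because the new paths
are recognized by their long runs of $a$. The number of graphs $\Gamma$
containing a copy of $\Gamma'$ is at most
$n^{v'}2^{rn}n^{dn_0-e'}\le n^{(1+\epsilon)n+o(n)}$. We thus obtain at
least $n^{(d-1-\epsilon)n-o(n)}$ distinct subgroups, and $\epsilon$ is
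arbitrarily small.
\end{proof}

\subsection{\dots\ and few pure ones}\label{sec:upper}

Fix $\lambda>\lambda_r$ and $0<\beta<1$. Define $\delta\in(0,1)$, $\gamma$
and $\ell$ by
$$2r-1=\lambda^{2(1-\delta)},\qquad\gamma=10^{-5}\delta\beta,\qquad
\ell=\lfloor\gamma\log_\lambda n\rfloor.$$
A vertex $x$ is \emph{$K$-branching} if there is a random reduced path of
length $\ell$ from $x$ which begins with any given path of length
$i\le\ell$ with probability at most $K\lambda^{-i}$. This is a finite
version of the flows which define the branching number of a tree
\cite{Lyons}.

\begin{lemma}\label{skeleton}
There is a constant $K=K(r,\lambda)$ with the following property. Every
graph $G$ of girth greater than $4\ell$ has a spanning subgraph $G_0$,
with $\rho(G_0)<\lambda$, in which both ends of each edge of
$G\setminus G_0$ are $K$-branching.
\end{lemma}

From now on, \emph{branching} refers to this constant. A set is
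\emph{$\calS$-free} if it contains no member of the family $\calS$. The
next statement says that a large supply of possible edges between
branching vertices creates a swap, even if a sparse family of combinations
is excluded.

\begin{proposition}\label{supersat}
There is an integer $k$ such that the following holds for $n$ large. Let
$\Gamma_0$ be an $A$-graph on $[n]$ of girth greater than $4\ell$, and let
$\Delta\ge n^\beta$. Let $C\subseteq[n]\times A\times[n]$ be a set of at
least $n\Delta/\log^2n$ edges, of maximum degree at most $\Delta$, whose
ends are branching in $\Gamma_0$. Let $\calS$ be a family of sets of
edges, each of size at least 2, such that
$$\sum_{S\in\calS}(\Delta\log^2n)^{-|S|}\le n.$$
Then there is an $\calS$-free set $F\subseteq C$ with $|F|\le k$ such that
$\Gamma_0\cup F$ has a swap.
\end{proposition}

Its proof occupies Section~\ref{sec:swap}. Here we prove
Lemma~\ref{skeleton} and deduce Proposition~\ref{upper}.

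\subsubsection{Proof of Lemma~\ref{skeleton}}

Let $t=1/\lambda$. For a spanning subgraph $G'$, put
$Z(G')=\sum_{m\ge1}t^m\tr(B^m)/m$, where $B$ is the matrix of $G'$. This
sum is finite exactly when $\rho(G')<\lambda$. It counts each cyclically
reduced closed path $p$, up to rotation, with weight $t^{|p|}$ divided by
the number of rotations fixing $p$.

For a set $F$ of oriented edges and $e,f\in F$, let $N_F(e,f)$ be the sum
of $t^{|p|+1}$ over the paths $p$ avoiding $F$ such that $epf$ is a
reduced path. Cutting closed paths at their visits to $F$ shows that those
which meet $F$ contribute $\sum_{m\ge1}\tr(N_F^m)/m$ to $Z(G')$.

Choose $G_0$ maximizing $|E(G_0)|-Z(G_0)$. Then $\rho(G_0)<\lambda$. Let
$\calG=\calG_t$ be its matrix from Fact~\ref{green}. We first bound the
entries of $\calG$. Let $e$ be an oriented edge of $G_0$ and
$z=N_{\{e\}}(e,e)$. Deleting $e$ lowers $Z$ by at most 1, so
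$\sum_m z^m/m\le1$. The cyclically reduced closed paths beginning with $e$
therefore have total weight $z/(1-z)<2$. Every non-trivial reduced closed
path has the form $pqp\inv$ with $q$ cyclically reduced. Hence
$$\calG(x,x)\le1+4r\sum_{p\text{ reduced, from }x}t^{2|p|}\le K_0,$$
where $K_0$ depends only on $r$ and $\lambda$, because $t^2(2r-1)<1$. By
positive definiteness, all entries of $\calG$ are at most $K_0$.

Now let $e$ be an edge of $G\setminus G_0$, from $x$ to $y$. Put
$a=\calG(x,x)-1$, $b=\calG(y,y)-1$ and $c=\calG(x,y)$. In $G_0+e$, if $F$
consists of the two orientations of $e$, then
$N_F=t\left(\begin{smallmatrix}c&b\\a&c\end{smallmatrix}\right)$, with
eigenvalues $t(c\pm\sqrt{ab})$. If $c+\sqrt{ab}\le\frac13$, then adding
$e$ raises $Z$ by at most $2\log\frac32<1$, contradicting maximality. Thus
$a+c$ and $b+c$ are both at least $1/(36K_0)$.

Draw a non-trivial reduced path $p$ of $G_0$ from $x$ to $\{x,y\}$ with
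probability $t^{|p|}/(a+c)$. Its length is at least $\ell$ by the girth
assumption. It begins with a given path of length $i$ with probability at
most $2K_0t^i/(a+c)\le72K_0^2\lambda^{-i}$. The same argument applies to
$y$. \qed

\subsubsection{Containers}

We use the container lemma of Campos and Samotij \cite{CS}. Their argument
is short, and we include it for completeness.

\begin{lemma}\label{containers}
Let $\calH$ be a family of $k$-element subsets of a finite set $V$, with
$k\ge2$, and let $0<p\le1/(4k)$. There is a collection of at most
$(|V|+1)^{8k^2p|V|}$ sets $C\subseteq V$ such that:
\begin{itemize}
\item every $\calH$-free subset of $V$ lies in one of them;
\item for each $C$, there is a family $\calS$ of sets of size at least 2,
with $\sum_{S\in\calS}p^{|S|}\le p|V|$, such that every $\calS$-free
subset of $C$ is $\calH$-free.
\end{itemize}
\end{lemma}

\begin{proof}
Given an $\calH$-free set $Y$, we modify $\calH$ step by step. For
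$0<|L|<s\le k$, let $w_s(L)$ be $p^{s-|L|}$ times the number of
$s$-element members of $\calH$ containing $L$. As long as some $w_s(L)$ is
at least $1/(4k)$, choose such a pair by a fixed rule, with $s$ minimal
and then $L$ maximal. If $L\subseteq Y$, call the step positive and put
$\calF=\{E\setminus L: L\subset E\in\calH,\ |E|=s\}$. Otherwise put
$\calF=\{L\}$. Remove from $\calH$ the sets containing a member of
$\calF$, and add $\calF$. The family $\calH$ remains an antichain and $Y$
remains $\calH$-free. The collection of $\calH$-free sets strictly
decreases, so the process stops.

At all times, $w_{s'}(L')\le1/(2k)$ for $s'<k$. Indeed, this quantity can
increase only if $s'$ is the size of the members of $\calF$. It was then
less than $1/(4k)$, by minimality of $s$. It increases by at most $p$, or
by $w_s(L\cup L')<1/(4k)$ with $L'$ disjoint from $L$.

It follows that $\Phi=\sum_{E\in\calH,\,|E|<k}p^{|E|}$ never exceeds
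$p|V|$, and that each step increases $\Phi$ by at least
$\frac12\sum_{E\in\calF}p^{|E|}$. This is at least $1/(8k)$ for a positive
step. So the union of the sets $L$ used in positive steps has size at most
$8k^2p|V|$. This union determines the whole run, since it gives the same
answers as $Y$. At the end, let $C=\{v:\{v\}\notin\calH\}$ and let $\calS$
consist of the members of $\calH$ of size at least 2. Then
$\sum_Sp^{|S|}\le p\sum_v\sum_sw_s(\{v\})\le p|V|$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{upper}}

We count the $A$-graphs $\Gamma$ on $[n]$ without a swap. Let $\Gamma_1$
be a maximal spanning subgraph of $\Gamma$ of girth greater than $4\ell$,
and let $\Gamma_0\subseteq\Gamma_1$ be given by Lemma~\ref{skeleton}.
Since $\Gamma_0$ has at most $d(\lambda)n$ edges, there are at most
$2^{rn}n^{d(\lambda)n}$ choices for it. Each edge of
$\Gamma\setminus\Gamma_1$ joins vertices at distance less than $4\ell$ in
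$\Gamma_1$. As $(2r)^{4\ell}\le n^{16\gamma}$, there are at most
$(1+n^{16\gamma})^{rn}$ choices for $\Gamma$ given $\Gamma_1$.

It remains to count the sets $Y=\Gamma_1\setminus\Gamma_0$ for a fixed
$\Gamma_0$. We proceed in rounds. At the start of a round, the edges of
$Y$ not yet specified lie in a known set $V$ of edges between branching
vertices, of maximum degree at most $\Delta$. Initially $\Delta=2rn$.

Suppose that $\Delta\ge n^\beta$, and let $k$ be given by
Proposition~\ref{supersat}. Remove from $V$ the edges which, added alone
to $\Gamma_0$, create a swap. For each $2\le s\le k$, apply
Lemma~\ref{containers} with $p=1/(\Delta\log^2n)$ to the family of
$s$-element sets $F\subseteq V$ such that $\Gamma_0\cup F$ has a swap.
Note that $p|V|\le n/\log^2n$. Intersecting the containers, we find that
the unspecified edges lie in one of $e^{\O(n/\log n)}$ sets $C$.
Proposition~\ref{supersat}, applied to the union of the corresponding
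families $\calS$, shows that $|C|<n\Delta/\log^2n$.

Hence at most $4n/\log^2n$ vertices have degree greater than $\Delta/2$ in
$C$. We specify the edges of $Y$ at these vertices, in $e^{\O(n/\log n)}$
ways. The edges of $C$ avoiding these vertices form the set $V$ of the
next round, with $\Delta/2$ in place of $\Delta$.

After $\O(\log n)$ rounds we have $\Delta<n^\beta$, and at most
$(1+n^\beta)^{rn}$ choices remain. Altogether there are at most
$e^{\O(n)}n^{(d(\lambda)+r\beta+16r\gamma)n}$ graphs $\Gamma$. We apply
Fact~\ref{charact}, divide by $(n-1)!$, and let $\beta\to0$ and
$\lambda\to\lambda_r$, using Lemma~\ref{continuity}. \qed

\section{Finding a swap}\label{sec:swap}

We now prove Proposition~\ref{supersat}. We define a random walk on
$\Gamma_0\cup C$, and use it to produce pairs of paths with the same
label, which we call lenses. We then glue lenses into a closed chain along
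which the two paths are exchanged. Put
$$\epsilon=\delta\gamma/2,\qquad\eta=\epsilon/5,\qquad\xi=\epsilon/100,
\qquad T=4\lceil1/\epsilon\rceil.$$
It suffices to consider a sequence of instances with $n\to\infty$, and to
find $F$ along a subsequence, with $|F|$ bounded in terms of $\epsilon$.

We write $X\lesssim Y$ if $X\le n^{o(1)}Y$, uniformly in the vertices,
edges and paths involved, and $X\approx Y$ if also $Y\lesssim X$.
\emph{With high probability} means with probability $1-\O(1/\log n)$. We
often use the following remark: if $X$ has law $P$, and $m$ is a measure
of total mass $\lesssim1$, then
\begin{equation}\label{star}
P(X)\gtrsim m(X)\quad\text{with high probability.}
\end{equation}
Indeed, if $m$ has mass $M$, the points where $P<m/(M\log n)$ have total
probability at most $1/\log n$.

\subsection{Jumps and bridges}

Repeatedly discard the vertices of degree less than $\Delta/(2\log^2n)$ in
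$C$. At least half of the edges survive, and we still call this set $C$.
All its degrees are $\approx\Delta$. The simple random walk on $C$, which
may follow edges in either direction, has a reversible law $\pi$
proportional to the degree, and $\pi(x)\approx1/n$.

Let $h\le\ell$. Let $W_h(x,v)$ be the probability that the random path
attached to the branching vertex $x$ is at $v$ after $h$ steps, and put
$m_h(v)=\sum_x\pi(x)W_h(x,v)$. An \emph{$h$-jump} from $y$ first draws a
\emph{pivot} $v$ with probability $W_h(y,v)$, and then moves to $x$ with
probability $\pi(x)W_h(x,v)/m_h(v)$. Its transition matrix $L_h$ is
reversible for $\pi$. By the girth assumption, $\Gamma_0$ has a unique
reduced path of length at most $2h$ from $y$ to $x$. Its label is the
\emph{label} of the jump.

\begin{fact}\label{jump}
For an $h$-jump from $y$ to $x$ with label $u$, where $y$ has law $\pi$,
we have $L_h(y,x)\lesssim\lambda^{-h-|u|/2}$ with high probability.
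\end{fact}

\begin{proof}
The pivots with $m_h(v)<1/(n\log n)$ have total probability at most
$1/\log n$. So, with high probability, they account for at most half of
$L_h(y,x)$. In that case $L_h(y,x)\lesssim\sum_vW_h(y,v)W_h(x,v)$. Now
$W_h(x,v)\le K\lambda^{-h}$. Moreover, if $v$ contributes to the sum, then
the path from $y$ to $v$ begins with the first half of the path from $y$
to $x$. The sum of these $W_h(y,v)$ is at most $K\lambda^{-|u|/2}$.
\end{proof}

A \emph{bridge} consists of a random step in $C$, a
$\lfloor\delta\ell/4\rfloor$-jump, and another random step in $C$. We
identify it with its two oriented edges, and we let $p(b)$ be the
probability of the bridge $b$ given its origin. Its label is the triple of
labels of its three parts. There are $\lesssim n^{\delta\gamma}$ such
labels.

Since $\pi\approx1/n$ is stationary, all our transition matrices have
column sums $\lesssim1$. This has two consequences.
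\begin{itemize}
\item[(B1)] A succession of jumps and bridges which includes a bridge
leads from a given vertex to another with probability
$\lesssim n^{-\beta}$.
\item[(B2)] The sum of $p(b)$ over the bridges with a prescribed first
edge, or a prescribed second edge, is $\lesssim\Delta\inv$. If both edges
are prescribed, it is $\lesssim\Delta^{-2}$.
\end{itemize}

A bridge is \emph{bad} if its two edges form a member of $\calS$. There
are $\lesssim n\Delta^2$ bad bridges. Starting from $\pi$, a bridge whose
jump satisfies the bound of Fact~\ref{jump} has probability
$\lesssim n^{-1-\delta\gamma/4}\Delta^{-2}$. So a random bridge is not
bad, with high probability.

Our walk starts from $\pi$ and alternates bridges and $\ell$-jumps. Its
law is written $\P$. The bridge $b_i$ leads from $x_i$ to $y_i$. It is
followed by a jump from $y_i$ to $x_{i+1}$, with pivot $v_i$ and label
$u_i$. We also draw $v_0$ according to $W_\ell(x_1,\cdot)$, so that
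$v_0,b_1,v_1,b_2,\dots$ is stationary.

\subsection{Regular strands}

The \emph{context} of $(b_i,\dots,b_j)$ consists of $x_i$, $y_j$ and the
labels of all the bridges and jumps between them. Let $M(i,j)$ be the
probability, given $x_i$, of the context that actually occurs. Suppose
that $j\ge i+2$ and call this context $c$. Since a jump is determined by
its label and either endpoint, the Markov property gives
\begin{equation}\label{ratio}
\frac{\P(b_i,b_j\mid c)}{\P(b_i\mid c)\,\P(b_j\mid c)}
=\frac{M(i,j)\,M(i+1,j-1)}{M(i+1,j)\,M(i,j-1)}.
\end{equation}
We look for a length at which this ratio is small, so that the first and
last bridges are nearly independent given the context.

\begin{lemma}\label{regular}
Along a subsequence, there are a number $\kappa\in[\gamma,2\gamma]$, an
integer $q$ with $2+4\kappa/\epsilon\le q\le T$, and a function $\phi$ on
$[q]$ with the following properties, where
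$\psi(t)=\phi(t)-(2\kappa-\epsilon)t$.
\begin{itemize}
\item[(1)] $\psi(t)\ge\psi(q)\ge\beta/4$ for all $t\in[q]$.
\item[(2)] $2\phi(q-1)-\phi(q)-\phi(q-2)\le\xi$.
\item[(3)] With probability $\gtrsim1$, none of $b_1,\dots,b_q$ is bad,
$L_\ell(y_i,x_{i+1})\lesssim n^{-\kappa}$ for $1\le i<q$, and
$M(i,j)\approx n^{-\phi(j-i+1)}$ for $1\le i\le j\le q$.
\end{itemize}
\end{lemma}

A sequence $\bb=(b_1,\dots,b_q)$ is called a \emph{strand}. It is
\emph{regular} if it satisfies the conditions in (3), the implied factors
being fixed once and for all.

To make $M(i,j)$ depend only on $j-i$, we use a Ramsey-type lemma. For
independent variables it is known \cite{Naor,AF}, and the induction below
is that of Holroyd, Schramm and Wilson \cite[Proposition 5]{HSW}. Let
$w[i,j]$ denote $(v_i,b_{i+1},\dots,b_j,v_j)$.

\begin{lemma}\label{ramsey}
If a function $\chi$ takes at most $m$ values, then
$\chi(w[0,t])=\chi(w[1,t+1])$ with probability at least $\zeta(t,m)>0$, a
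number which depends only on $t$ and $m$.
\end{lemma}

\begin{proof}
Given the pivot inside $b_1$, the vertices $v_0$ and $v_1$ are independent
and have the same law. (This is the reason for giving bridges two edges.)
By the Cauchy--Schwarz inequality, we can take $\zeta(0,m)=1/m$.

Let $t\ge1$ and $\zeta=\zeta(t-1,2^m)$. Let $\chi'(w[0,t-1])$ be the set
of values which $\chi(w[0,t])$ takes with probability at least
$\zeta/(2m)$ given $w[0,t-1]$. Then $\chi(w[0,t])\notin\chi'(w[0,t-1])$
with probability at most $\zeta/2$. By induction,
$\chi'(w[0,t-1])=\chi'(w[1,t])$ with probability at least $\zeta$. So
$\chi(w[0,t])\in\chi'(w[1,t])$ with probability at least $\zeta/2$. By the
Markov property, we can take $\zeta(t,m)=\zeta^2/(4m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{regular}]
With high probability, the first $T$ bridges are not bad, the jumps
between them satisfy the bound of Fact~\ref{jump}, and for
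$1\le i\le j\le T$ we have
\begin{gather}
n^{-\beta}\gtrsim M(i,j)\gtrsim n^{-1-\delta\gamma(j-i+1)}
\prod_{i\le h<j}(2r-1)^{-|u_h|},\label{Mbounds}\\
M(i,j)M(i+1,j-1)\gtrsim M(i+1,j)M(i,j-1)\quad\text{if }j\ge i+2.
\label{submod}
\end{gather}
The upper bound in (\ref{Mbounds}) is (B1). The lower bound follows from
(\ref{star}), since its sum over the contexts starting at $x_i$ is
$\lesssim1$. Inequality (\ref{submod}) follows from (\ref{star}) and
(\ref{ratio}).

Let $\chi(w[0,T])$ list the numbers $-\log_nM(i,j)$ for
$1\le i\le j\le T$ and $\log_n\lambda^{|u_i|}$ for $1\le i<T$, truncated
to $[0,T+1]$ and rounded down to multiples of $\tau$. If
$\chi(w[0,T])=\chi(w[1,T+1])$, then this list is invariant under shifting
the indices. Let $\tau$ tend to 0 slowly enough. By Lemma~\ref{ramsey},
some shift-invariant list has probability at least $1/\log\log n$. With
probability at least half of this, the properties of the previous
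paragraph hold as well.

Pass to a subsequence along which this list converges. On the event just
described, we then have $M(i,j)\approx n^{-\phi(j-i+1)}$ and
$\lambda^{|u_i|/2}\approx n^{\kappa-\gamma}$, for some function $\phi$ on
$[T]$ and some $\kappa\in[\gamma,2\gamma]$. This gives (3) for every
$q\le T$.

By (\ref{submod}), $\psi$ is concave. We have
$(2r-1)^{|u_i|}\approx n^{4(1-\delta)(\kappa-\gamma)}\le
n^{2(1-\delta)\kappa}$ and
$2(1-\delta)\kappa+\delta\gamma\le2\kappa-2\epsilon$. So (\ref{Mbounds})
gives
$$\beta-4\gamma t\le\psi(t)\le1-\epsilon t.$$
For $t\le T/2$, concavity now yields
$$\psi(t+1)-\psi(t)\ge\frac{\psi(T)-\psi(t)}{T-t}\ge
-\frac{4\gamma T+1}{T/2}\ge-9\gamma.$$
Let $t_1$ be the least integer with $\psi(t_1)\le\beta/2$. Then
$t_1\le T/4$ and $t_1-1\ge\beta/(20\gamma)\ge4\kappa/\epsilon$. Let
$m=\lceil\beta/(40\gamma)\rceil\le T/4$. For $t_1\le t\le t_1+m$, the
differences $\psi(t)-\psi(t-1)$ are non-increasing and lie in
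$[-9\gamma,0)$, and $\psi(t)\ge\beta/2-9\gamma(m+1)\ge\beta/4$. Two
consecutive differences are within $9\gamma/m\le\xi$ of each other. So
some $q$ with $t_1<q\le t_1+m$ satisfies (1) and (2).
\end{proof}

A \emph{pinning} $U$ prescribes the bridges at certain positions. We write
$|U|$ for the number of these positions and $p(U)$ for the product of the
corresponding $p(b)$. A \emph{gap} is a maximal interval of unpinned
positions in $[q]$.

\begin{fact}\label{pins}
If $U$ is a non-empty pinning, then
\begin{equation}\label{first}
\P(\bb\text{ is regular and satisfies }U)\lesssim
p(U)\,n^{-1-\kappa(|U|-1)},
\end{equation}
with an extra factor $n^{\kappa-\beta}$ if the pinned positions do not
form an interval. If $U$ is any pinning, with $g$ gaps, and $c$ is a
context, then
\begin{equation}\label{second}
\P(\bb\text{ is regular and satisfies }U\mid c)\lesssim
p(U)\,n^{(\kappa-\epsilon)|U|-(g-1)(\psi(q)+\kappa)}.
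\end{equation}
\end{fact}

\begin{proof}
The origin of the first pinned bridge has probability $\approx1/n$.
Passing from one pinned bridge to the next costs a factor
$\lesssim n^{-\kappa}$ if they are adjacent, and $\lesssim n^{-\beta}$
otherwise, by (B1). This proves (\ref{first}).

For (\ref{second}), we may assume that some regular strand with context
$c$ satisfies $U$. The pinned bridges and the labels determine the
$|U|+g-1$ jumps adjacent to pinned positions, and hence the context of
every gap. Each of these jumps contributes a factor
$\lesssim n^{-\kappa}$. A gap of length $t$ contributes
$\lesssim n^{-\phi(t)}\le n^{-(2\kappa-\epsilon)t-\psi(q)}$. The lengths
of the gaps add up to $q-|U|$. It remains to divide by
$M(1,q)\approx n^{-(2\kappa-\epsilon)q-\psi(q)}$.
\end{proof}

\subsection{Lenses}

A \emph{lens} is a pair $(\bb,\bb')$ of regular strands with the same
context $c$. Its \emph{left end} is the pair $(b_1,b_1')$ and its
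\emph{right end} is $(b_q,b_q')$. The positions $2,\dots,q-1$ are called
\emph{inner}. A bar denotes the exchange of the two entries of a pair.

\begin{lemma}\label{lens}
There is a probability law $\Q$ on lenses, invariant under the exchange of
the two strands, such that
\begin{equation}\label{domination}
\Q(\bb,\bb')\lesssim n^{2\xi}\,\P(\bb)\,\P(\bb'\mid c).
\end{equation}
Moreover, if $\alpha$ and $\omega$ are the two ends, then
$(\alpha,\omega)$, $(\alpha,\bar\omega)$ and $(\bar\alpha,\omega)$ have
the same law.
\end{lemma}

\begin{proof}
Let $\mu_c$ and $\nu_c$ be the laws of $b_1$ and $b_q$ given $c$. Define
$f_c$ by
$$\P(\bb\text{ is regular},\ b_1=z,\ b_q=w\mid c)
=f_c(z,w)\mu_c(z)\nu_c(w).$$
By (\ref{ratio}) and Lemma~\ref{regular}, we have $f_c\lesssim n^\xi$.
Give each lens the weight
$\P(\bb)\P(\bb'\mid c)f_c(b_1,b_q')f_c(b_1',b_q)$. The lenses with context
$c$ and ends $(z,z')$, $(w,w')$ have total weight
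$$\P(c)\,\mu_c(z)\mu_c(z')\nu_c(w)\nu_c(w')\,
f_c(z,w)f_c(z',w')f_c(z,w')f_c(z',w),$$
which has the required symmetries. By two applications of the
Cauchy--Schwarz inequality, followed by Jensen's inequality in $c$, the
sum of all weights is at least $\P(\bb\text{ is regular})^4\gtrsim1$. We
obtain $\Q$ by normalizing.
\end{proof}

By (\ref{domination}), (\ref{second}) and (B1), we have
\begin{equation}\label{distinct}
\Q(y_1=y_1')\lesssim n^{2\xi+\kappa-\beta}.
\end{equation}

The sum of $n\inv p(z)p(z')$ over the pairs of bridges with a common
origin is $\lesssim1$, and likewise for a common terminus. Call an end
$(z,z')$ \emph{typical} if its $\Q$-probability is
$\gtrsim n\inv p(z)p(z')$. By (\ref{star}), we can fix the implied factor
so that both ends are typical with high probability.

For a pinning $U$ of inner positions of a lens, let $\Q(U)$ be the
probability that it is satisfied. Let $\Q^-(U)$ and $\Q^+(U)$ be the
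largest conditional probabilities of this event given, respectively, a
typical left end and a typical right end. Put
$\hat p(U)=p(U)n^{-\eta|U|}$.

\begin{lemma}\label{three}
If $U$ is non-empty, then
$$\Q^-(U)\Q^+(U)\lesssim\hat p(U)^2\qquad\text{and}\qquad
\Q(U)\Q^\pm(U)\lesssim n\inv\hat p(U)^2.$$
If $|U|\ge2$, then also $\Q(U)\lesssim n\inv\hat p(U)$.
\end{lemma}

\begin{proof}
Let $U_1$ and $U_2$ be the parts of $U$ on the two strands, and let
$u=|U|$. By symmetry we may assume $|U_1|\ge|U_2|$, so that
$-\kappa|U_1|+(\kappa-\epsilon)|U_2|\le-\epsilon u/2$. In
(\ref{domination}), we apply (\ref{first}) to the first strand and
(\ref{second}) to the second. To condition on a typical end $(z,z')$, we
pin $z$ and $z'$ as well and divide by $n\inv p(z)p(z')$. The second
strand then still has a gap, at the opposite end. This gives the following
bounds, each to be multiplied by $n^{2\xi+o(1)}p(U)$:
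$$\begin{array}{c|c|c}
&\Q(U)&\Q^\pm(U)\\ \hline
U_2=\emptyset&n^{-1-\kappa(u-1)}&
n^{\kappa-\epsilon-\kappa u}\le n^{-\epsilon u}\\
U_2\ne\emptyset&n^{-1-\beta/4-\epsilon u/2}&n^{\kappa-\epsilon u/2}
\end{array}$$
For the lower left entry we used that $U_2$ leaves at least two gaps.

These bounds imply all the assertions, except the one on
$\Q^-(U)\Q^+(U)$ when $U_2\ne\emptyset$. In that case, suppose first that
$U_1$ omits an inner position. Then its positions cannot form an interval
both when 1 is added and when $q$ is added. So one of the two factors
gains $n^{\kappa-\beta}\le n^{-2\kappa}$. Otherwise
$u\ge q-2\ge4\kappa/\epsilon$. Either way, the product is
$\lesssim p(U)^2n^{4\xi-\epsilon u/2}\le\hat p(U)^2$.
\end{proof}

\subsection{Chains of lenses}

A \emph{chain} is a Markov sequence of lenses $\Lambda_1,\dots,\Lambda_N$
defined as follows. The first has law $\Q$. Each subsequent lens is drawn
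from $\Q$ conditioned to share an end with its predecessor, alternately
the right end and the left end. Let $X_0,\dots,X_N$ be the successive
ends, so that $X_i$ is a left end for even $i$. The probability of the
chain is
\begin{equation}\label{chainlaw}
\prod_{i=1}^N\Q(\Lambda_i)\Big/\prod_{i=1}^{N-1}\Q(X_i).
\end{equation}

\begin{lemma}\label{chain}
Let $U$ be a pinning of at least two inner positions in a chain of bounded
length. The probability that $U$ is satisfied and all ends are typical is
$\lesssim n\inv\hat p(U)$.
\end{lemma}

\begin{proof}
If $U$ involves a single lens, this is part of Lemma~\ref{three}. For a
pinning $U'$ of one lens, consider the bilinear form
$$(f,g)\mapsto\E\big[f(\alpha)g(\omega)\,
\mathbf 1(U'\text{ is satisfied, }\alpha\text{ and }\omega
\text{ are typical})\big].$$
It defines an operator between the $L^2$ spaces of the two ends. By the
Cauchy--Schwarz inequality, its norm is at most
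$(\Q^-(U')\Q^+(U'))^{1/2}$, and at most 1 if $U'$ is empty. For the same
reason, this operator and its adjoint send the constant function 1 to
functions of norm at most $\max_\pm(\Q(U')\Q^\pm(U'))^{1/2}$.

Ignore the lenses before the first pinned one and after the last. The
probability is then at most $\langle1,\Theta1\rangle$, where $\Theta$ is
the product of the remaining operators, taken alternately with their
adjoints. By Lemma~\ref{three}, each of the two extreme lenses contributes
a factor $\lesssim n^{-1/2}\hat p(U')$, and each of the others a factor
$\lesssim\hat p(U')$.
\end{proof}

\subsection{Proof of Proposition~\ref{supersat}}

For even $m$, let $R_m$ be the density of the law of $(X_0,X_m)$ with
respect to the product of its marginals. There are at most $n^9$ possible
ends, so the mutual information $I(m)=\E\log R_m(X_0,X_m)$ lies in
$[0,9\log n]$. Let $t=\lceil10/\eta\rceil+1$. By telescoping, there is an
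integer $0\le h<\lceil36t/\eta\rceil$ such that $m=2t^h$ and $N=tm$
satisfy
\begin{equation}\label{flat}
I(m)-I(N)\le\frac{\eta\log n}{4t}.
\end{equation}

Draw a chain $\Lambda_1,\dots,\Lambda_N$, with ends $X_0,\dots,X_N$. Then
draw a second chain $\Lambda_1',\dots,\Lambda_N'$, conditioned to start at
$X_0$ and to finish at $\bar X_N$. By Lemma~\ref{lens}, $(X_0,\bar X_N)$
has the same law as $(X_0,X_N)$. So the second chain is well defined, and
it also has the law (\ref{chainlaw}). Let $F$ be the set of edges of the
inner bridges of these $2N$ lenses. Then $|F|\le8NT$, which is bounded in
terms of $\epsilon$.

\paragraph{The swap.}
Associate with a left end the pair of termini of its bridges, and with a
right end the pair of origins. Each lens provides a word which leads, in
$\Gamma_0\cup F$, from the pair of vertices at one of its ends to the pair
at the other. Let $(y,y')$ and $(z,z')$ be the pairs associated with $X_0$
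and $X_N$. The first chain gives a word $w$ leading from $(y,y')$ to
$(z,z')$. The second gives a word $w'$ leading from $(y,y')$ to $(z',z)$.
Thus $ww'^{-1}$ exchanges $y$ and $y'$. By (\ref{distinct}), these
vertices are distinct with probability $1-o(1)$.

\paragraph{Comparison with a single chain.}
The sequence $\Lambda_N,\dots,\Lambda_1,\Lambda_1',\dots,\Lambda_N'$ has
density $D=1/(\Q(X_N)R_N(X_0,X_N))$ with respect to the law of a chain.
This is the inverse of the conditional probability of $X_N$ given $X_0$.
So $D\le n^{10}$ with probability at least $1-1/n$.

We get a better comparison by forgetting a block of $m$ lenses. For
$0\le i<t$, consider the sequence
$$\Lambda_{im},\dots,\Lambda_1,\ \Lambda_1',\dots,\Lambda_N',\
\bar\Lambda_N,\dots,\bar\Lambda_{(i+1)m+1}.$$
Summing over the forgotten lenses in (\ref{chainlaw}), we find that its
density with respect to the law of a chain is
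$$D_i=R_m(X_{im},X_{(i+1)m})/R_N(X_0,X_N).$$
Since $D_i$ is a density, $\E[1/D_i]\le1$. The negative part of $\log D_i$
therefore has expectation at most 1, and its positive part has expectation
at most $I(m)-I(N)+1$. By (\ref{flat}) and Markov's inequality,
$D_i>n^\eta$ has probability at most $1/(4t)+o(1)$.

Let $\calE$ be the event that $y\ne y'$, all ends in both chains are
typical, $D\le n^{10}$, and $D_i\le n^\eta$ for all $i$. Its probability
is at least $\frac34-o(1)$. For every pinning $U$ of at least two inner
positions of the $2N$ lenses, we have
\begin{equation}\label{final}
\Pr(\calE\text{ holds and }U\text{ is satisfied})\lesssim
n^{-1-\eta}p(U).
\end{equation}
Indeed, if $|U|\ge t$, this follows from Lemma~\ref{chain} and
$D\le n^{10}$. If $|U|<t$, then one of the $t$ blocks has no pinned
position. We forget this block, and use Lemma~\ref{chain} and
$D_i\le n^\eta$.

\paragraph{Avoiding $\calS$.}
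Suppose that $F$ contains some $S\in\calS$, and select an occurrence of
each edge of $S$ in an inner bridge. Since $|S|\ge2$ and no bridge is bad,
these occurrences involve at least two positions. There is a bounded
number of ways to place them. For each way, (B2) shows that the sum of
$p(U)$ over the compatible pinnings of these positions is
$\lesssim\Delta^{-|S|}$. By (\ref{final}) and the hypothesis on $\calS$,
$$\Pr(\calE\text{ holds and }F\text{ is not }\calS\text{-free})\lesssim
n^{-1-\eta}\sum_{S\in\calS,\ |S|\le8NT}\Delta^{-|S|}\lesssim n^{-\eta}.$$
So, with positive probability, $F$ is $\calS$-free and $\Gamma_0\cup F$
has a swap. This proves Proposition~\ref{supersat}, and completes the
proof of Theorem~\ref{main}. \qed

\end{document}
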